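# Self-Fulfilling Illiquidity under Independent Market Clearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strategic traders who submit demand schedules to exchanges that clear one asset at a time. Linear equilibrium in this model, due to Rostek and Yoon (2021), is known to be unique with two assets. We show that there is exactly one symmetric linear equilibrium for every covariance matrix if and only if there are at most two assets. With three assets there may be no equilibrium in which all exchanges open. With $K\ge4$ assets there may be at least $2^{\lfloor K/4\rfloor}$. When assets are equally and positively correlated, the equilibrium in downward-sloping schedules is unique up to 28 assets, and from 29 assets on there can be three Pareto-ranked equilibria. These can lie on opposite sides of the welfare delivered by joint clearing.

**Keywords:** Double auction, price impact, exchange design, multiple equilibria, liquidity.

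**JEL Classification:** C62, D44, D47, G12.

## 1 Introduction

Models of imperfectly competitive financial markets usually let the demand for each asset depend on the prices of all assets. Actual exchanges rarely allow this. An order for one stock specifies the price of that stock, and the exchange clears it without reference to any other.

Rostek and Yoon (2021) built this restriction into the uniform-price double auction and used the model to compare market designs. Such comparisons presume that a design determines an outcome. This is known for two assets, and to our knowledge the question has remained open for larger markets.

In this paper we answer it in the negative. Under independent clearing, illiquidity can be self-fulfilling. The same traders, holding the same assets, can realize almost all of the gains from trade in one equilibrium and almost none in another. Moreover, some exchanges may be unable to open at all.

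**Highlights of the Model.** Risk-averse traders with private endowments trade $K$ correlated assets. Each asset has its own exchange, and a schedule submitted there depends on the price of that asset only. We study symmetric linear equilibria. In such an equilibrium each trader hedges as if she overestimated the variance of every asset. The $K$ distortions are proportional to the price impacts, and each must be optimal given the residual supply that the others create.

**Summary of Results.** Existence and uniqueness hold for all covariance matrices exactly when $K\le2$. Existence fails on an open set of covariance matrices for every $K\ge3$. Uniqueness fails on an open set for every $K\ge4$. Both failures occur for every number of traders and every correlation of endowments across traders.

We also give two positive results that hold for any $K$. If the condition number of the covariance matrix is at most 2, there is exactly one equilibrium in downward-sloping schedules. For an arbitrary covariance matrix, the equilibrium conditions have a solution once exchanges may close.

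Next, we find all equilibria in downward-sloping schedules when the assets have a common correlation $\rho>0$. There is one if $K\le28$, and this bound is sharp. In large markets there are three if $\rho$ is below an explicit threshold, and one if it is above. Absent predictable differences in endowments, the least liquid equilibrium realizes in the limit a fraction $\rho$ of the gains available under joint clearing.

**Related Literature and Contribution.** Optimizing against a residual supply curve goes back to Wilson (1979), Klemperer and Meyer (1989), and Kyle (1989). Malamud and Rostek (2017) study many assets and exchanges when schedules can depend on the prices of all the assets a trader trades. With such schedules, Anthropelos and Kardaras (2024) prove existence and uniqueness under restricted participation and heterogeneous beliefs. Independent clearing is studied by Wittwer (2021) for two assets, by Chen and Duffie (2021) for one asset on many exchanges, and by Rostek and Yoon (2021, 2025) in general.

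The closest work is Rostek and Yoon (2021). They characterize linear equilibrium, state an existence theorem for symmetric equilibria, and obtain uniqueness for two assets. Our Lemma 1 and Proposition 1 are versions of their characterization and their two-asset result, and we prove them to keep the paper self-contained. The remaining results are, to our knowledge, new. Proposition 2 shows that a general existence theorem must be qualified, since it cannot deliver a finite price impact in every exchange.

Multiple liquidity equilibria also arise in Cespa and Foucault (2014), where dealers learn about payoffs from other prices, and in Cespa and Vives (2026), where order flow is opaque. In our model nobody has private information about payoffs, and there is one round of trade. The feedback runs through the correlation among a trader's own trades.

**Structure.** Section 2 gives an example and Section 3 sets out the model. Section 4 contains the general results. Section 5 treats equicorrelated assets, and Section 6 compares designs. We explain the arguments in the text and give complete proofs in the appendix.

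## 2 Motivating Example

Ten traders trade 500 assets. Each asset has variance $3/2$ and each pair has covariance $1/2$, so the correlation is $1/3$. Risk aversion is 2. Endowments are i.i.d. normal across traders and assets.

Suppose that every exchange has price impact $\lambda$. A trader who buys one asset cannot condition on the other prices, but she knows that she is probably buying other assets too. Let $r$ be the correlation between two of her trades. Her schedule is optimal when

$$4\lambda=\frac32+\frac{499}{2}\,r.$$

The larger $r$ is, the more risk comes with a marginal purchase. She then submits a steeper schedule, which raises everyone else's price impact.

The correlation $r$ in turn increases with $\lambda$. When trading is costly, traders stop hedging idiosyncratic risks but continue to hedge the market portfolio, whose variance is much larger. Their trades then move together. Combining the two relations gives (see Lemma 2)

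$$\frac{251^2(251-4\lambda)}{(251+\lambda)^2}=\frac{499(4\lambda-1)}{(1+\lambda)^2}.$$

The left side is the larger at $\lambda=1/2$ and $25$, and the smaller at $\lambda=1$ and $60$. Hence there are three equilibria.

**Table 1: Three equilibria of the same market (rounded)**

| | Price impact | Correlation of trades | Share of first-best gains |
|---|---|---|---|
| Liquid | 0.55 | 0.003 | 94% |
| Intermediate | 6.97 | 0.106 | 51% |
| Illiquid | 48.8 | 0.777 | 36% |

Joint clearing of the same assets realizes about 99% of the first-best gains.

## 3 Model and Solution Concept

### 3.1 Underlying Game

There are $n\ge3$ traders and $K$ assets. Payoffs have mean $v$ and positive definite covariance matrix $\Sigma$. Trader $i$ privately observes her endowment

$$w^i=\mu^i+\eta^0+\eta^i.$$

The means $\mu^i$ are known. The shocks are independent, with $\eta^0\sim N(0,\sigma_c^2\Omega)$ and $\eta^i\sim N(0,\sigma_p^2\Omega)$, where $\sigma_c\ge0$ and $\sigma_p>0$. The matrix $\Omega$ is diagonal and positive definite. Buying $q$ at prices $p$ yields

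$$v\cdot(w^i+q)-\frac\alpha2(w^i+q)'\Sigma(w^i+q)-p\cdot q,\qquad \alpha>0.$$

In exchange $k$, trader $i$ submits a measurable schedule $q^i_k(p_k;w^i)$. The exchange selects a clearing price as a function of its own aggregate demand, and there is no trade if no such price exists. We allow all deviations that produce square-integrable trades.

Changing the units of the assets turns $(\Sigma,\Omega)$ into $(\Omega^{1/2}\Sigma\Omega^{1/2},I)$. **We therefore state all results for $\Omega=I$**, and use other units only in two proofs.

### 3.2 Linear Equilibrium

A profile is *symmetric and linear* if

$$q_k^i=\beta^i_k-(Bw^i)_k-\gamma_kp_k,$$

with $B$ and $\gamma$ common to all traders. Exchange $k$ is *open* if $\gamma_k\ne0$, and its price impact is then $\lambda_k=1/((n-1)\gamma_k)$. It is *closed* if everyone submits the zero schedule. Closing an exchange is always self-enforcing, because nobody can trade alone. Our main concept therefore requires all exchanges to be open.

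**Definition 1.** An *equilibrium* is a symmetric linear Bayesian Nash equilibrium in which every exchange is open. It is *regular* if $\gamma_k>0$ for all $k$. An *equilibrium with closures* is defined in the same way, except that some exchanges may be closed.

### 3.3 Perceived Covariance

Define

$$\sigma=\frac{\sigma_c^2+\sigma_p^2/n}{\sigma_c^2+\sigma_p^2},\qquad \kappa=\frac{1+(n-2)\sigma}{1-\sigma}\ge2,\qquad \theta=\frac{n-2}{\kappa}>0.$$

If endowments are independent across traders, then $\kappa=2$ and $\theta=(n-2)/2$.

Let $d_k=\kappa\lambda_k/\alpha$ and $c_k=1/d_k$. In a closed exchange set $d_k=\infty$ and $c_k=0$. Write $D$ and $C$ for the corresponding diagonal matrices, and $O$ for the set of open exchanges.

When all exchanges are open, a trader's response to her endowment turns out to be proportional to $(\Sigma+D)^{-1}\Sigma$. She hedges as if the traded assets had covariance $\Sigma+D$. To describe which distortions $D$ are consistent, put

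$$M=\Sigma\Omega^{1/2},\qquad H=(I+\Sigma C)^{-1}M,\qquad Y=CH,\qquad\text{so that}\quad \Sigma Y+H=M.$$

Denote the rows of these matrices by $m_k,h_k,y_k$. Up to scale, they describe how the competitive price, the actual price, and the trade in asset $k$ load on endowment shocks. Finally, let

$$\Phi_k(c)=(1+\theta)|h_k|^2-\langle m_k,h_k\rangle .$$

The sign of $\Phi_k$ is the sign of a trader's gain from raising her own slope $\gamma_k$.

**Lemma 1.** *A vector $c$ arises in an equilibrium with closures if and only if:*

1. *$I+\Sigma C$ is invertible;*
2. *$\Phi_k(c)=0$ for every $k\in O$;*
3. *$\Sigma_{OO}+(2/\kappa)D_O$ is positive semidefinite.*

*The vector $c$ then determines the strategies, and $y_k\neq0$ for $k\in O$.*

Thus regular equilibria are exactly the positive zeros of $\Phi$. We call one *nondegenerate* if the Jacobian of $\Phi$ is invertible there. By the implicit function theorem, a nondegenerate equilibrium survives small changes in $\Sigma$.

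## 4 General Results

Throughout this section $n,\alpha,\sigma_c$ and $\sigma_p$ are arbitrary and fixed.

### 4.1 Two Assets

We begin with the known case, allowing slopes of either sign.

**Proposition 1.** *If $K\le2$, there is exactly one equilibrium, and it is regular.*

### 4.2 Nonexistence

A third asset can destroy the equilibrium, even when all correlations are close to zero.

**Proposition 2.** *For every $K\ge3$ there is a nonempty open set of matrices $\Sigma$ for which no equilibrium exists.*

*Sketch of proof; see Appendix A.3.* Let the assets be weakly and positively correlated, and give asset $K$ very little endowment risk. Its price then moves mainly with the common component of the other prices. Separate schedules for the other assets already respond too strongly to that component. Traders therefore want a slightly upward-sloping schedule for asset $K$. This creates a large negative price impact, which a deviating trader can exploit without bound. ∎

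### 4.3 Multiplicity

With four assets uniqueness fails, even among downward-sloping schedules.

**Proposition 3.** *For every $K\ge4$ there is a nonempty open set of matrices $\Sigma$ with at least $2^{\lfloor K/4\rfloor}$ regular equilibria.*

*Sketch of proof; see Appendix A.4.* The condition $\Phi_k=0$ places $h_k$ on a sphere through the origin. We take two underlying assets and two nearly identical assets that carry little endowment risk. In the limit, the conditions for the last two exchanges describe two circles in a plane. We choose the covariances so that the circles cross twice at positive slopes. Independent copies of this market give the bound. ∎

**Corollary 1.** *There is exactly one equilibrium for every $\Sigma$ if and only if $K\le2$.*

### 4.4 Well-Conditioned Markets

Both failures require some portfolios to be much riskier than others. Let $\chi$ be the ratio of the largest to the smallest eigenvalue of $\Sigma$, in units where $\Omega=I$. The following bounds do not depend on the number of assets.

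**Proposition 4.** *If $\chi<3$, there is at most one regular equilibrium. If $\chi\le2$, there is exactly one.*

*Sketch of proof; see Appendix A.5.* Compare two equilibria. The identity $\Sigma Y+H=M$ forces the differences in $H$ and in $Y$ to point in nearly opposite directions. The sphere conditions limit the angle between them. For $\chi<3$ these requirements are incompatible. ∎

### 4.5 Closed Exchanges

For general $\Sigma$, the equilibrium conditions can be met if we close exchanges in which traders have no incentive to raise their slopes above zero. To state this, we allow $d\in(-\infty,\infty]^K$. Let $O=\{k:d_k<\infty\}$, and define $Y$ and $H$ by $\Sigma Y+H=M$, with $h_k=d_ky_k$ for $k\in O$ and $y_k=0$ otherwise.

**Proposition 5.** *For every $\Sigma$ there is $d\in(-\infty,\infty]^K$ such that $O\ne\emptyset$, the matrix $\Sigma_{OO}+D_O$ is positive definite, and*

$$\langle m_k-(1+\theta)h_k,\,y_k\rangle=0\quad(k\in O),\qquad \Phi_k\le0\quad(k\notin O).$$

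*If no $d_k$ is zero, then $d$ is an equilibrium with closures.*

The last qualification is needed because $d_k=0$ corresponds to perfectly elastic schedules, which are not demand functions.

### 4.6 Summary of Results

**Table 2: Number of equilibria**

| Market | Equilibria | Proposition |
|---|---|---|
| $K\le2$, every $\Sigma$ | Exactly one | 1 |
| $K\ge3$, an open set of $\Sigma$ | None | 2 |
| $K\ge4$, an open set of $\Sigma$ | At least $2^{\lfloor K/4\rfloor}$ regular | 3 |
| Every $K$, $\chi\le2$ | Exactly one regular | 4 |

## 5 Application: Equicorrelated Assets

We now show that multiplicity needs no asymmetry among assets. Let all assets have the same variance and a common correlation $\rho\in(0,1)$. Multiplying $\Sigma$ by a constant only rescales $D$, so we take

$$\Sigma=I+s\mathbf 1\mathbf 1',\qquad s=\frac{\rho}{1-\rho}.$$

The market portfolio has eigenvalue $a=1+Ks$, and the other $K-1$ eigenvalues equal 1.

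**Lemma 2.** *In every regular equilibrium $D=dI$. The regular equilibria correspond to the positive roots of*

$$f(d)=\frac{a^2(a-\theta d)}{(a+d)^2}-\frac{(K-1)(\theta d-1)}{(1+d)^2}.$$

*There are between one and three such roots, all in $(1/\theta,a/\theta)$. Simple roots give nondegenerate equilibria.*

The smallest market with several equilibria can be identified exactly.

**Proposition 6.** *If $2\le K\le28$, there is exactly one regular equilibrium, and it is nondegenerate. For every $K\ge29$ there are parameters for which there are three.*

In large markets, multiplicity occurs for every number of traders, provided that the correlation is not too high. Let

$$\rho^*=\left(\frac{\theta}{\theta+2}\right)^2 .$$

With endowments independent across traders, $\rho^*=((n-2)/(n+2))^2$.

**Proposition 7.** *Fix all parameters other than $K$.*

1. *If $\rho>\rho^*$, there is exactly one regular equilibrium for all large $K$.*
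2. *If $\rho<\rho^*$, there are exactly three for all large $K$, say $d_L<d_M<d_H$. As $K\to\infty$, $d_L$ and $d_M$ converge to the two roots of $s(1+d)^2=\theta d-1$, while $d_H/K\to s/\theta$.*

The ratio between the highest and lowest equilibrium price impacts therefore grows in proportion to $K$. Since these equilibria are nondegenerate, they persist when variances and correlations differ slightly across assets.

## 6 Implications for Exchange Design

Under joint clearing, schedules may depend on all prices. The standard linear equilibrium has price impact matrix $\alpha\Sigma/(n-2)$ and trades $q^i=\frac{n-2}{n-1}(\bar w-w^i)$, where a bar denotes an average across traders (see Rostek and Yoon, 2021).

Consider the market of Section 5. Let $G^i_J$ be trader $i$'s ex ante gain from trade under joint clearing. Let $G_L^i$ and $G_H^i$ be her gains in the equilibria $d_L$ and $d_H$.

**Proposition 8.** *Among regular equilibria, every trader strictly prefers the one with lower price impact. Moreover, if $\rho<\rho^*$:*

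1. *When all $\mu^i$ are equal, $\lim_{K\to\infty}G^i_H/G^i_J=\rho$, whereas $\lim_{\rho\to0}\lim_{K\to\infty}G^i_L/G^i_J=1$.*
2. *When $\bar\mu-\mu^i=\xi_i\mathbf 1/\sqrt K$, with the $\xi_i$ fixed and $\min_i|\xi_i|$ sufficiently large, $G^i_L>G^i_J>G^i_H$ for every trader and all large $K$.*

By part (1), the welfare cost of independent clearing can be negligible or almost total in the same market. By part (2), traders may unanimously prefer either design, depending on the equilibrium they expect. A comparison of designs in a large market therefore needs a rule for selecting an equilibrium.

## 7 Conclusion

Independent clearing makes the risk of each trade depend on its correlation with a trader's other trades. That correlation itself depends on liquidity. With two assets the feedback leaves a single outcome. With more assets it can close an exchange or sustain very different levels of liquidity.

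We have not determined whether a market with exactly three assets can have several equilibria. Nor have we shown that the constants in Proposition 4 are best possible. Our uniqueness and nonexistence statements concern symmetric linear strategies, while the equilibria we construct withstand all admissible deviations.

## Appendix A: Technical Proofs

We write $t=1/(1+\theta)$ and $\Lambda=\operatorname{diag}(\lambda_k)$. The $e_k$ are the coordinate vectors, and $\|\cdot\|$ is the Frobenius norm.

### A.1 Proof of Lemma 1 (Characterization)

Suppose first that all exchanges are open, and fix trader $i$. Market clearing gives $p=\pi+\Lambda q$, where $q$ is her trade and $\pi=\Lambda\sum_{j\ne i}(\beta^j-Bw^j)$. Whatever she submits, $q_k$ is a function of $(w^i,\pi_k)$. Her expected gain from trade is

$$U(q)=E\Big[(v-\alpha\Sigma w^i-\pi)\cdot q-\tfrac12q'(\alpha\Sigma+2\Lambda)q\Big].$$

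The gradient of the integrand at the candidate trade is $g=v-\alpha\Sigma(w^i+q)-p-\Lambda q$. We claim that the candidate is optimal if and only if

$$E[g_k\mid w^i,\pi_k]=0\ \text{ for all }k,\qquad \alpha\Sigma+2\Lambda\succeq0. \tag{A.1}$$

Since $1+\gamma_k\lambda_k=n/(n-1)\ne0$, changing her intercept and slope adds to $q_k$ any small affine function of $(w^i,\pi_k)$. Joint normality then makes the first condition necessary, and constant shifts make the second necessary. Conversely, under (A.1) any feasible change $x$ alters $U$ by $-\frac12E[x'(\alpha\Sigma+2\Lambda)x]\le0$. The second condition in (A.1) is condition 3 of the lemma.

Now put $x=w^i-\mu^i$ and write $\bar w-\bar\mu=\sigma x+\zeta$. The vector $\zeta$ is independent of $x$, and its covariance is a positive multiple of $\Omega$. Market clearing gives

$$p-Ep=-(n-1)\Lambda B(\sigma x+\zeta),\qquad q-Eq=-(1-\sigma)Bx+B\zeta.$$

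Hence $(w^i,\pi_k)$ carries the same information as $(x,(B\zeta)_k)$, and

$$g-Eg=\alpha\big[(1-\sigma)(\Sigma+D)B-\Sigma\big]x-\alpha(\Sigma-\theta D)B\zeta .$$

The first condition in (A.1) is therefore equivalent to

$$Eg=0,\qquad (1-\sigma)(\Sigma+D)B=\Sigma,\qquad \big[(\Sigma-\theta D)B\Omega B'\big]_{kk}=0\ \text{ for all }k.$$

The second equation is solvable exactly when $\Sigma+D$ is invertible, which is condition 1. It gives $(1-\sigma)B\Omega^{1/2}=Y$, a matrix of full rank. The third equation then reads $\langle m_k-(1+\theta)h_k,y_k\rangle=0$, that is, $c_k\Phi_k=0$.

Condition 3 implies $\alpha\Sigma+\Lambda\succ0$. So $Eg=0$ for all traders, together with market clearing, has the unique solution

$$Ep=v-\alpha\Sigma\bar\mu,\qquad Eq^i=(\alpha\Sigma+\Lambda)^{-1}\alpha\Sigma(\bar\mu-\mu^i). \tag{A.2}$$

This determines the intercepts.

If some exchanges are closed, no deviation produces trade there. The same argument applies to the coordinates in $O$, with $(\Sigma_{OO}+D_O)Y_O=M_O$ and the other rows of $Y$ equal to zero. The matrix $\Sigma_{OO}+D_O$ is invertible exactly when $I+\Sigma C$ is. ∎

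### A.2 Proof of Proposition 1 (Two Assets)

If $\Sigma$ is diagonal, the conditions separate and give $d_k=\Sigma_{kk}/\theta$. Otherwise, after scaling $\Sigma$ and possibly reversing the sign of one asset,

$$\Sigma^{-1}=\begin{pmatrix}s_1&-1\\-1&s_2\end{pmatrix},\qquad s_k>0,\quad \Delta=s_1s_2-1>0.$$

Put $x_k=s_k+c_k$. Since $H=(\Sigma^{-1}+C)^{-1}$, the equations $\Phi=0$ become

$$x_k^2+1=r(s_kx_k+1)\quad(k=1,2),\qquad x_1x_2-1=(1+\theta)\Delta r,\qquad r\ne0.$$

Suppose $r<0$. Then $s_kx_k<-1$, $0<x_1x_2<1$, and $|r|(s_k|x_k|-1)>1$. By the arithmetic–geometric mean inequality,

$$(s_1|x_1|-1)(s_2|x_2|-1)\le\big(\sqrt{s_1s_2x_1x_2}-1\big)^2<\Delta^2 .$$

Thus $|r|\Delta>1$, contradicting $(1+\theta)\Delta|r|=1-x_1x_2<1$.

So $r>0$, $x_1x_2>1$, and $s_kx_k>-1$. Both $x_k$ are positive, since otherwise $x_1x_2<1/(s_1s_2)<1$. If $r\le1$, then $x_k\le rs_k$. This gives $(x_1x_2-1)/r\le\Delta$, which is too small.

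For $r\ge1$, each quadratic has one positive root $x_k(r)$, which increases from $x_k(1)=s_k$. The quantity $x_k^2/r=s_kx_k+1-1/r$ increases without bound. Hence $(x_1x_2-1)/r$ increases strictly from $\Delta$ to infinity, and equals $(1+\theta)\Delta$ exactly once. At that point $c_k>0$. ∎

### A.3 Proof of Proposition 2 (Nonexistence)

Let $\delta>0$ be small. Use units in which $\Omega=\operatorname{diag}(1,\dots,1,\delta^4)$. Let $\Sigma$ be any symmetric matrix whose entries differ by less than $\delta^3$ from those of $I+\delta(\mathbf1\mathbf1'-I)$. For fixed $\delta$ this is an open set, and it remains open in units where $\Omega=I$.

Suppose that an equilibrium exists. All error terms below are uniform over these matrices and their equilibria.

Since $\Phi_k=0$, we have $|h_k|\le|m_k|$. Hence $Y=\Sigma^{-1}(M-H)$ is bounded. Define

$$r_k=m_k-\sum_{l\ne k}\Sigma_{kl}y_l=(\Sigma_{kk}+d_k)y_k.$$

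Whenever $r_k\ne0$, the condition $\Phi_k=0$ and the fact that $h_k=d_ky_k\neq0$ give

$$\frac{d_k}{\Sigma_{kk}+d_k}=t\,\frac{\langle m_k,r_k\rangle}{|r_k|^2}. \tag{A.3}$$

*The first $K-1$ exchanges.* For $k<K$, both $m_k$ and $r_k$ equal $e_k+O(\delta)$. By (A.3), $d_k=1/\theta+O(\delta)$, so $y_k=(1-t)e_k+O(\delta)$.

Let $\iota=e_1+\dots+e_{K-1}$. Then $m_K=\delta\iota+\delta^2e_K+O(\delta^3)$. It follows that $h_K=O(\delta)$, and the last row of $\Sigma Y+H=M$ gives $y_K=O(\delta)$. Consequently, for $k<K$,

$$m_k-r_k=\delta(1-t)(\iota-e_k)+O(\delta^2),\qquad \langle m_k-r_k,r_k\rangle=O(\delta^2).$$

A second use of (A.3) yields $d_k=1/\theta+O(\delta^2)$.

*The last exchange.* Put $b=1+(K-2)\delta$. Summing the first $K-1$ rows of $(\Sigma+D)Y=M$ gives

$$(b+1/\theta)\sum_{k<K}y_k=b\,\iota+O(\delta^2).$$

Therefore

$$r_K=\frac{\delta}{1+\theta b}\,\iota+\delta^2e_K+O(\delta^3).$$

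Since $\iota\perp e_K$, equation (A.3) becomes

$$\frac{d_K}{\Sigma_{KK}+d_K}=t(1+\theta b)+O(\delta^2)=1+(1-t)(K-2)\delta+O(\delta^2).$$

As $K\ge3$, this forces $d_K\to-\infty$ when $\delta\to0$. For small $\delta$ we get $\Sigma_{KK}+2d_K/\kappa<0$, contradicting condition 3 of Lemma 1. ∎

### A.4 Proof of Proposition 3 (Multiplicity)

We use Lemma 2 and Proposition 6, whose proofs do not depend on this section.

*Construction.* The two-asset market $\Sigma_S=I+\frac12\mathbf1\mathbf1'$ has eigenvalues 2 and 1. It has a nondegenerate equilibrium $c_1=c_2=c_0\in(\theta/2,\theta)$. The matrix $\Gamma=t(I+c_0\Sigma_S)$ thus has eigenvalues $g_+\in(1,2)$ and $g_-\in(0,1)$. Choose $z>0$ with

$$g_+-1<(1-g_-)z^2<g_+^2/4 .$$

Then the equation

$$x^2-g_+x+(1-g_-)z^2=0 \tag{A.4}$$

has two distinct roots in $(0,1)$.

Let $b_3,b_4\in\mathbb R^2$ have coordinates $(1,z)$ and $(1,-z)$ in an orthonormal eigenbasis of $\Gamma$, ordered as $(g_+,g_-)$. Let $X$ have rows $\Gamma b_3$ and $\Gamma b_4$, and set

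$$\Sigma=\begin{pmatrix}\Sigma_S&\varepsilon X'\\ \varepsilon X&\mathbf1\mathbf1'+\varepsilon I\end{pmatrix},\qquad \Omega=\operatorname{diag}(1,1,\varepsilon^4,\varepsilon^4).$$

For small $\varepsilon>0$ the matrix $\Sigma$ is positive definite, by its Schur complement.

*The limit system.* For positive $c$, the matrix $H$ is smooth in $(c,\varepsilon)$ near $\varepsilon=0$. Write $C_S=\operatorname{diag}(c_1,c_2)$ and $C_T=\operatorname{diag}(c_3,c_4)$. The last two rows of $M$ are $\varepsilon(X,0)+O(\varepsilon^2)$. By $(I+\Sigma C)H=M$, the last two rows of $H$ are

$$\varepsilon\Big((I+\mathbf1\mathbf1'C_T)^{-1}X(I+C_S\Sigma_S)^{-1},\ 0\Big)+O(\varepsilon^2).$$

Hence $(\Phi_1,\Phi_2,\Phi_3/\varepsilon^2,\Phi_4/\varepsilon^2)$ extends smoothly to $\varepsilon=0$. There, its first two components are those of the market $\Sigma_S$ and do not involve $c_3,c_4$. At $C_S=c_0I$, the other two are $t$ times

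$$|b_k-u|^2-\langle\Gamma b_k,b_k-u\rangle,\qquad u=\frac{c_3b_3+c_4b_4}{1+c_3+c_4},\quad k=3,4. \tag{A.5}$$

For a root $x$ of (A.4), take $c_3=c_4=(1-x)/(2x)>0$. Then $u=(1-x,0)$ and both expressions in (A.5) vanish. Their gradients with respect to $u$ are

$$\big(g_+-2x,\ \pm(g_--2)z\big),$$

which are independent because $x\ne g_+/2$. The map $(c_3,c_4)\mapsto u$ is a local diffeomorphism, since $b_3$ and $b_4$ are independent.

The Jacobian of the limit system is thus block triangular with invertible diagonal blocks. By the implicit function theorem, both solutions continue to distinct nondegenerate regular equilibria for small $\varepsilon>0$.

*General $K$.* Change units so that $\Omega=I$. Take a block diagonal matrix with $\lfloor K/4\rfloor$ copies of this market, and let any remaining assets be uncorrelated. The equations separate across blocks, and the one-asset equilibrium is nondegenerate. This gives $2^{\lfloor K/4\rfloor}$ nondegenerate equilibria, which persist on a neighborhood of $\Sigma$. ∎

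### A.5 Proof of Proposition 4 (Well-Conditioned Markets)

We use the Kantorovich inequality in its angular form (see Horn and Johnson, 2013, Section 7.4). If $A$ is positive definite with condition number $\chi$, then the angle between $x$ and $Ax$ is at most $\vartheta$, where $\sin\vartheta=(\chi-1)/(\chi+1)$.

*An angle bound.* Let $c\ge0$, so that $H=(\Sigma^{-1}+C)^{-1}$ is positive definite. Write $h_k=H_{kk}e_k+z$ with $z\perp e_k$. From $(\Sigma^{-1}+C)h_k=e_k$ we get $z'\Sigma^{-1}h_k=-z'Cz\le0$. The vector $\Sigma^{-1}h_k$ is within angle $\vartheta$ of $h_k$. So, if $z\ne0$, the angle between $h_k$ and $z$ is at least $\pi/2-\vartheta$. It follows that

$$\angle(e_k,h_k)\le\vartheta,\qquad \angle(e_k,\Sigma h_k)\le2\vartheta,\qquad \angle(m_k,h_k)\le2\vartheta. \tag{A.6}$$

*Uniqueness.* Let $\chi<3$, so that $\vartheta<\pi/6$. Take two regular equilibria $c$ and $\tilde c$. We claim that for each $k$,

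$$\langle h_k-\tilde h_k,\,y_k-\tilde y_k\rangle\ge-\sin(2\vartheta)\,|h_k-\tilde h_k|\,|y_k-\tilde y_k|. \tag{A.7}$$

We may assume $h_k\ne\tilde h_k$. Both vectors are nonzero solutions of $|h|^2=t\langle m_k,h\rangle$, so they span a plane. Identify this plane with $\mathbb C$ so that the projection of $tm_k$ is a real number $L>0$. Then

$$h_k=L\cos\psi\,e^{\mathrm i\psi},\qquad \tilde h_k=L\cos\tilde\psi\,e^{\mathrm i\tilde\psi},$$

with $|\psi|,|\tilde\psi|\le2\vartheta$ by (A.6). Say $\psi>\tilde\psi$. The difference

$$h_k-\tilde h_k=\mathrm iL\sin(\psi-\tilde\psi)\,e^{\mathrm i(\psi+\tilde\psi)}$$

has argument $\pi/2+\psi+\tilde\psi$. The difference $y_k-\tilde y_k=c_kh_k-\tilde c_k\tilde h_k$ has argument in $[\psi,\tilde\psi+\pi]$. The two arguments differ by at most $\pi/2+2\vartheta$, which proves (A.7).

Put $Z=Y-\tilde Y$, so that $H-\tilde H=-\Sigma Z$. Sum (A.7) over $k$, and use Cauchy–Schwarz and the Kantorovich inequality for the map $Z\mapsto\Sigma Z$:

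$$\cos\vartheta\,\|\Sigma Z\|\|Z\|\le\langle\Sigma Z,Z\rangle\le\sin(2\vartheta)\,\|\Sigma Z\|\|Z\|.$$

Since $\sin2\vartheta<\cos\vartheta$, we have $Z=0$. Hence $H=\tilde H$ and $c=\tilde c$.

*Existence.* Let $\chi\le2$, and scale $\Sigma$ so that its eigenvalues lie in $[1,2]$. We may take $\sin\vartheta=1/3$ in (A.6). Fix $R>27\theta/(10\sqrt2)$. By Brouwer's theorem, the projection of $c+\Phi(c)$ onto $[0,R]^K$ has a fixed point $c$. At this point $\Phi_k\ge0$ if $c_k>0$, and $\Phi_k\le0$ if $c_k<R$.

Since $\Sigma-H=HC\Sigma$, we have $\Phi_k=\theta|h_k|^2-h_k'C\Sigma h_k$. Let $\bar c=\max_lc_l$. In the sum $h_k'C\Sigma h_k$, the bounds (A.6) show two things:

- The $k$-th term is at least $c_k\cos\vartheta\cos2\vartheta\,|h_k||\Sigma h_k|=\frac{14\sqrt2}{27}c_k|h_k||\Sigma h_k|$.
- The other terms total at most $\bar c\sin\vartheta\sin2\vartheta\,|h_k||\Sigma h_k|=\frac{4\sqrt2}{27}\bar c\,|h_k||\Sigma h_k|$ in absolute value.

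If $\bar c>0$, take $k$ with $c_k=\bar c$. Then $\Phi_k\ge0$ gives $\bar c\le27\theta/(10\sqrt2)<R$. Hence $\Phi_k\le0$ for every $k$. If some $c_k$ were zero, we would have

$$\Phi_k\ge\Big(\theta-\tfrac{8\sqrt2}{27}\bar c\Big)|h_k|^2\ge\tfrac15\theta|h_k|^2>0,$$

a contradiction. So $c$ is positive and $\Phi(c)=0$. ∎

### A.6 Proof of Proposition 5 (Closed Exchanges)

Let $\ell$ be the smallest eigenvalue of $\Sigma$, and put $L=2\|M\|/\ell$. Fix $0<\varepsilon<\min(1,1/L)$. For $R>0$, the set

$$\mathcal K=\{d\in\mathbb R^K:\ \Sigma+D\succeq\varepsilon\Sigma,\ d_k\le R\text{ for all }k\}$$

is nonempty, compact and convex. The function $F_k(d)=\langle m_k-(1+\theta)h_k,y_k\rangle$ is continuous on it. Applying Brouwer's theorem to the projection of $d+F(d)$ gives $d\in\mathcal K$ with

$$F(d)\cdot(\hat d-d)\le0\quad\text{for all }\hat d\in\mathcal K.$$

Any coordinate below $R$ can be raised, so $F_k\le0$ whenever $d_k<R$. If $d_k<0$, this implies $|d_k||y_k|^2\le|m_k||y_k|$. For either sign of $d_k$ we therefore have $\langle m_k-h_k,y_k\rangle\le2|m_k||y_k|$. Summing over $k$,

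$$\ell\|Y\|^2\le\langle\Sigma Y,Y\rangle\le2\|M\|\|Y\|,\qquad\text{so }\|Y\|\le L.$$

If $\Sigma+D-\varepsilon\Sigma$ were singular, $Y=(\Sigma+D)^{-1}\Sigma$ would have the eigenvalue $1/\varepsilon>L$. Hence the matrix constraint is slack and every coordinate can be lowered. It follows that $F_k\ge0$ for all $k$, with equality when $d_k<R$.

Let $R\to\infty$ along a subsequence on which $Y$ and $H=M-\Sigma Y$ converge, and $d$ converges in $(-\infty,\infty]^K$. If the limit of $d_k$ is finite, then $F_k=0$ in the limit. Otherwise $y_k=h_k/d_k\to0$, and the inequality $\Phi_k=-d_kF_k\le0$ passes to the limit. Also $\Sigma_{OO}+D_O\succeq\varepsilon\Sigma_{OO}$.

The set $O$ is nonempty, since otherwise $H=M$ and $\Phi_k=\theta|m_k|^2>0$. Finally, $\kappa\ge2$ makes $\Sigma_{OO}+(2/\kappa)D_O$ a convex combination of positive definite matrices. The last statement now follows from Lemma 1. ∎

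### A.7 Proof of Lemma 2 (Equicorrelated Assets)

Let $c$ be a regular equilibrium and put $g_k=1/(1+c_k)$. The Sherman–Morrison formula gives $H=\operatorname{diag}(g)+\tau gg'$ for some $\tau>0$. Thus $h_k=g_k(e_k+\tau g)$ and $m_k=e_k+s\mathbf1$. The condition $\Phi_k=0$ reads

$$(1+\theta)g_k\big(1+\tau^2|g|^2+2\tau g_k\big)=1+s+s\tau\textstyle\sum_lg_l+\tau g_k .$$

All the $g_k$ therefore solve one quadratic equation. Its leading coefficient is positive and its constant term is negative, so it has a single positive root. Hence $D=dI$.

When $D=dI$, all diagonal entries of $(\Sigma-\theta D)YY'$ equal its trace divided by $K$, which is $f(d)/K$. So $\Phi_k=-d\,f(d)/K$. The function $f$ is positive on $(0,1/\theta]$ and negative on $[a/\theta,\infty)$, and its numerator is a cubic. This proves the count.

For nondegeneracy, put $N=\Sigma H-(1+\theta)H^2$. Using $\partial H/\partial c_l=-He_le_l'H$, we obtain

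$$-\frac{\partial\Phi_k}{\partial c_l}=H_{kl}\big[(1+\theta)(H^2)_{kl}-N_{kl}\big].$$

At $D=dI$ this matrix has a constant diagonal and constant off-diagonal entries. Its eigenvalue on $\mathbf 1$ is nonzero when the root is simple. Since $N$ has zero diagonal, its eigenvalue on $\mathbf1^\perp$ is

$$(1+\theta)\big[H_{11}(H^2)_{11}-H_{12}(H^2)_{12}\big]+H_{12}N_{12}.$$

The bracket is positive because $H$ and $H^2$ are positive definite. We have $H_{12}>0$. Also $N_{12}>0$, because $N$ has the eigenvalue $a^2d(a-\theta d)/(a+d)^2>0$ on $\mathbf1$. So the Jacobian is invertible. ∎

### A.8 Proofs of Propositions 6 and 7 (Counting Equilibria)

On $(1/\theta,a/\theta)$, the equation $f=0$ is equivalent to $\Psi(d)=K-1$, where

$$\Psi(d)=\frac{a^2(a-\theta d)(1+d)^2}{(\theta d-1)(a+d)^2}.$$

Put

$$P=\frac{a-\theta d}{a+d}\in(0,1),\qquad Q=\frac{\theta d-1}{\theta(1+d)}\in\Big(0,\frac d{1+d}\Big).$$

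Logarithmic differentiation gives

$$\frac{\Psi'}{\Psi}=\frac{a-1}{(1+d)(a+d)}\Big(2-\frac1{PQ}\Big).$$

**At most 28 assets.** Suppose $\Psi'(d)\ge0$, that is, $PQ\ge1/2$. Then $P>1/2$, $Q>1/2$, $d>1$, and $P/(1-P)\ge1/(2Q-1)$. Substituting $a=d(\theta+P)/(1-P)$ yields

$$\Psi=\frac{(\theta+P)^2}{\theta(1+\theta)}\cdot\frac{P}{1-P}\cdot\frac{d(1+d)}{Q}>\frac{d(1+d)}{Q(2Q-1)}>\frac{(1+d)^3}{d-1}\ge27.$$

The last step is the arithmetic–geometric mean inequality for the numbers $d-1,1,1$. Hence, if $K\le28$, we have $\Psi'<0$ at every root. The root is then unique and simple.

**At least 29 assets.** Let $\sigma_c=0$, so that $\theta\to\infty$ as $n\to\infty$. Define

$$\phi(d)=d+\frac{(K-1)d}{(1+d)^2},$$

and choose $\rho$ so that $a=\theta\phi(2)$. Then $f(d)/\theta\to\phi(2)-\phi(d)$ for every $d>0$. We have $\phi(0)=0$, $\phi(\infty)=\infty$, and $\phi'(2)=1-(K-1)/27<0$. So the limit changes sign three times, and $f$ has three roots for large $n$. This proves Proposition 6.

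**Large markets.** As $K\to\infty$,

$$\frac{f(d)}K\to s-\frac{\theta d-1}{(1+d)^2},\qquad \frac{f(ax)}{a}\to\frac{1-\theta x}{(1+x)^2},$$

locally uniformly in $d>0$ and $x>0$. The maximum of $(\theta d-1)/(1+d)^2$ is $\theta^2/(4(1+\theta))$. It exceeds $s$ exactly when $\rho<\rho^*$.

If $\rho<\rho^*$, the first limit changes sign twice and the second changes sign at $x=1/\theta$. This gives three roots with the stated limits, and there can be no others.

If $\rho>\rho^*$, the first limit is positive, so all roots tend to infinity. At a root, the second term of $f$ is then $o(a)$. The first term is at least $aP\theta/(1+\theta)$. Hence $P\to0$ uniformly over the roots. For large $K$ we get $\Psi'<0$ at every root, so the root is unique. This proves Proposition 7. ∎

### A.9 Proof of Proposition 8 (Welfare)

By (A.1), $E[g\cdot q^i]=0$. Trader $i$'s gain is therefore $E[q^{i\prime}(\alpha\Sigma/2+\Lambda)q^i]$. Her mean trade is given by (A.2). Her trade differs from its mean by $-B(\eta^i-\bar\eta)$, where $\bar\eta$ is the average of $\eta^1,\dots,\eta^n$.

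Let $a_j$ be the eigenvalues of $\Sigma$, and let $x_j$ be the coordinates of $\bar\mu-\mu^i$ in an orthonormal eigenbasis. With $\nu=\sigma_p^2(n-1)/(n(1-\sigma)^2)$,

$$G^i=\alpha\sum_ja_j^2\Big(\frac{a_j}2+\frac d\kappa\Big)\left[\frac{x_j^2}{(a_j+d/\kappa)^2}+\frac{\nu}{(a_j+d)^2}\right]. \tag{A.8}$$

Both $(a_j/2+d/\kappa)/(a_j+d/\kappa)^2$ and $(a_j/2+d/\kappa)/(a_j+d)^2$ are strictly decreasing in $d>0$, the latter because $\kappa\ge2$. This proves the Pareto ranking.

The gain under joint clearing is (A.8) with $d$ replaced by $a_j/\theta$ in the $j$-th term.

*Part (1).* Here $x=0$. The condition $f(d)=0$ reduces (A.8) to

$$G^i=\alpha\nu\Big(\frac12+\frac1{n-2}\Big)\sum_j\frac{a_j^3}{(a_j+d)^2}.$$

The same reduction holds term by term under joint clearing. Therefore

$$\frac{G^i}{G^i_J}=\Big(\frac{1+\theta}{\theta}\Big)^2\,\frac{a^3/(a+d)^2+(K-1)/(1+d)^2}{a+K-1}.$$

At $d_H$ this converges to $s/(1+s)=\rho$. At $d_L$ it converges to

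$$\Big(\frac{1+\theta}{\theta}\Big)^2\Big(\rho+\frac{1-\rho}{(1+d_\infty)^2}\Big),$$

where $d_\infty$ is the smaller root of $s(1+d)^2=\theta d-1$. As $\rho\to0$ we have $d_\infty\to1/\theta$, so this limit tends to 1.

*Part (2).* Divide (A.8) by $K$. The terms involving $\xi_i$ converge to $\alpha s\xi_i^2/2$ at $d_L$. Both at $d_H$ and under joint clearing they converge to

$$\frac{\alpha s\xi_i^2}{2}\Big(1-\frac1{(n-1)^2}\Big).$$

The remaining terms have finite positive limits that do not depend on $\xi_i$. By part (1), their limit at $d_H$ is $\rho$ times their limit under joint clearing. Hence $G^i_J>G_H^i$ for large $K$. If $|\xi_i|$ is sufficiently large, then also $G_L^i>G_J^i$ for large $K$. ∎
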